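\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\ma}{\mathfrak{m}}

\begin{document}

\title[Uniqueness of Static Charged Black Holes]{On the Uniqueness of Static Charged Black Holes with Hyperbolic Infinity and Non-Positive Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a black hole uniqueness theorem for the Einstein--Maxwell equations with negative cosmological constant, without assuming any spatial symmetry. A static solution with hyperbolic infinity, constant electric potential at infinity, a connected non-degenerate horizon of the same genus, and non-positive mass is a topological Reissner--Nordstr\"om--anti-de Sitter black hole. This is the charged counterpart of the vacuum theorem of Chru\'sciel--Simon, Lee--Neves, and Borghini. For flat or hyperbolic infinity and every value of the mass, we also show that Reissner--Nordstr\"om--anti-de Sitter is the unique solution of largest horizon area, and the unique solution of least grand potential, at a given temperature and chemical potential.

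These results follow from a two-sided bound on the mass. The upper bound combines the sub-static Heintze--Karcher inequality with a sharp estimate for the electrostatic capacity of the horizon. The lower bound is a charged Penrose inequality, which we prove using a nested family of constant mean curvature surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A static, asymptotically flat electrovacuum black hole with non-degenerate horizon is a Reissner--Nordstr\"om solution \cite{I68}, \cite{MA92}. The corresponding problem with a negative cosmological constant is far less understood. The classical proofs rely on a symmetry of the reduced field equations that mixes the gravitational and electric potentials, and the cosmological term destroys this symmetry. To our knowledge, the existing uniqueness theorems for non-degenerate static black holes with $\Lambda<0$ all assume that there is no charge. In this paper we solve the charged problem for hyperbolic infinity and non-positive mass.

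We fix $\Lambda=-3$. Let $(\Sh,\gh)$ be a closed, connected, oriented surface with constant Gauss curvature $k\in\{-1,0\}$ and area $w$. The model solutions are the \textit{topological Reissner--Nordstr\"om--anti-de Sitter (RN--AdS) black holes} \cite{BLP97},
\begin{equation}\label{RN}
\begin{gathered}
g=\frac{dr^2}{U(r)}+r^2\gh,\qquad V=\sqrt{U(r)},\qquad \psi=\frac qr\qquad\text{on }(r_0,\infty)\times\Sh,\\
U(r)=k+r^2-\frac{2m}{r}+\frac{q^2}{r^2}.
\end{gathered}
\end{equation}
Here $r_0>0$ is the largest zero of $U$, which is assumed to be simple. The metric $-V^2d\tau^2+g$ and the electric potential $\psi$ solve the Einstein--Maxwell equations. We compare these models with the following class of solutions.

\begin{Definition}\label{def}
An \textbf{asymptotically locally hyperbolic (ALH) electrostatic system} $(M^3,g,V,\psi)$ is a smooth, connected, oriented Riemannian manifold with non-empty compact connected boundary $\partial M$, together with functions $V,\psi\in C^\infty(M)$, subject to three conditions.
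\begin{enumerate}
\item $V>0$ in the interior, while $V=0$ and $dV\neq0$ on the horizon $\partial M$. The electric field $E=-V^{-1}D\psi$ extends smoothly to $\partial M$.
\item The static Einstein--Maxwell equations hold:
\begin{equation}\label{static}
\begin{gathered}
D^2V=V\left(\Ric+3g+2E^\flat\otimes E^\flat-|E|^2g\right),\\
\Delta V=(3+|E|^2)V,\qquad \operatorname{div}E=0.
\end{gathered}
\end{equation}
\item $M=X\setminus\Sh$ for a compact manifold $X$ with $\partial X=\partial M\sqcup\Sh$. The functions $Z=V^{-1}$ and $\psi$ and the \textit{optical metric} $\bar g=V^{-2}g$ extend smoothly to $\Sh$. There $Z=0$, $dZ\neq0$, $\psi=0$, and $\bar g$ is a Riemannian metric inducing $\gh$.
\end{enumerate}
\end{Definition}

Condition (3) prescribes only the Dirichlet data at infinity. In particular, the densities of mass and charge on $\Sh$ are not assumed constant. If the Dirichlet data are allowed to be inhomogeneous, there are infinite-dimensional families of solutions \cite{CD17}, \cite{CDK18}.

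The \textit{surface gravity} $\kappa=|dV|$ and the \textit{chemical potential} $\mu=\psi$ are constant on $\partial M$. The \textit{horizon radius} $r_0$ and the \textit{charge} $q$ are defined by
\[
|\partial M|=wr_0^2,\qquad \int_{\partial M}\langle E,\nu\rangle\,d\sigma=wq,
\]
where $\nu$ points into $M$. Let $b$ be the $\bar g$-distance to $\Sh$. We will see in Section 2 that
\begin{equation}\label{Zexp}
V^{-1}=b-\frac k6b^3+\frac{\ma}{2}b^4+O(b^5)
\end{equation}
for some function $\ma$ on $\Sh$. The \textit{mass} $m$ is the average of $\ma$. Equivalently, it is the limit of the Hawking masses of the level sets of $b$. For \eqref{RN}, these definitions return the parameters $r_0$, $q$, and $m$.

All of our results rest on the following inequalities.

\begin{Theorem}[Mass Inequalities for ALH Electrostatic Systems]\label{mass}
Let $(M^3,g,V,\psi)$ be an ALH electrostatic system with
\begin{equation}\label{T}
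\chi(\partial M)\leq\chi(\Sh).\tag{T}
\end{equation}
Define
\[
m_0=\frac12\left(kr_0+r_0^3+\frac{q^2}{r_0}\right),\qquad v=\kappa r_0^2+\mu q-m.
\]
Then $v\geq r_0^3$ and
\begin{equation}\label{twosided}
m_0\;\leq\; m\;\leq\;\frac{v}{r_0^3}\,m_0 .
\end{equation}
Moreover, $m=m_0$ if and only if $(M^3,g,V,\psi)$ is an RN--AdS solution \eqref{RN}.
\end{Theorem}

\begin{Remark}
By topological censorship \cite{GSWW99}, the genus of the horizon cannot exceed that of $\Sh$, so \eqref{T} says that the two genera agree. The same hypothesis appears in the vacuum results \cite{LN15}, \cite{B22}, \cite{HW25}. The number $wv/3$ is the thermodynamic volume of the black hole, and $v\geq r_0^3$ is an instance of the reverse isoperimetric inequality proposed in \cite{CGKP11}.
\end{Remark}

\subsection{The Mass Inequalities and Black Hole Uniqueness}

In vacuum, Chru\'sciel and Simon \cite{CS01} showed that uniqueness of the hyperbolic Kottler metrics of non-positive mass would follow from a Penrose inequality. Lee and Neves \cite{LN15} proved the required inequality, and Borghini \cite{B22} later found another proof of uniqueness. Harvie and Wang \cite{HW25} obtained uniqueness for toroidal infinity and a reverse Penrose inequality for hyperbolic infinity with $m\geq0$. See \cite{G26} for further vacuum results, and \cite{K24} for degenerate charged horizons with $\Lambda>0$.

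These vacuum arguments do not carry over to charged solutions. The comparison of Chru\'sciel--Simon is a maximum principle for $|DV|^2$, whose equation acquires the uncontrolled term $\langle DV,D|E|^2\rangle$. In the monotonicity formula of \cite{HW25}, the electric energy enclosed by the flow enters with the wrong sign. Theorem \ref{mass} avoids both difficulties. Since $v\geq r_0^3$, its two bounds can hold with $m_0\leq 0$ only if $m=m_0$. This gives our main result.

\begin{Theorem}[Uniqueness of Charged Black Holes with Hyperbolic Infinity]\label{unique}
Let $(M^3,g,V,\psi)$ be an ALH electrostatic system with $k=-1$ which satisfies \eqref{T}. If $m\leq0$, or if $m_0\leq0$, then $(M^3,g,V,\psi)$ is an RN--AdS solution \eqref{RN}.
\end{Theorem}

The solutions \eqref{RN} characterized in this way are those with $q^2\leq r_0^2(1-r_0^2)$ and $q^2<r_0^2(3r_0^2-1)$. They realize every charge $|q|<\frac12$, and they include solutions arbitrarily close to extremality.

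The next theorem has no restriction on the mass. For each $\kappa>0$ and $\mu\in\mathbb R$, exactly one solution \eqref{RN} has surface gravity $\kappa$ and chemical potential $\mu$. Its horizon radius is
\begin{equation}\label{rstar}
r_*=\frac13\left(\kappa+\sqrt{\kappa^2+3(\mu^2-k)}\right).
\end{equation}
Up to the factor $w/4\pi$, the \textit{grand potential} of a system is $G=m-\frac12\kappa r_0^2-\mu q$. We write $G_*$ for its value on this model solution.

\begin{Theorem}[Extremal Properties of RN--AdS]\label{extremal}
Let $(M^3,g,V,\psi)$ be an ALH electrostatic system with $k\in\{-1,0\}$ which satisfies \eqref{T}. Then
\[
|\partial M|\leq wr_*^2\qquad\text{and}\qquad G\geq G_*.
\]
Equality holds in either inequality if and only if the system is an RN--AdS solution.
\end{Theorem}

Thus no inhomogeneous black hole in this class can dominate the grand canonical ensemble. The area bound also yields a uniqueness statement that involves only the boundary data.

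\begin{Corollary}\label{cold}
An ALH electrostatic system with $k=-1$ which satisfies \eqref{T} and $\sqrt2\,\kappa+\mu^2\leq\frac12$ is an RN--AdS solution.
\end{Corollary}

\begin{Remark}
If $E=0$ and $\kappa\leq1$, then $r_0\leq r_*\leq1$, and so $m_0\leq0$. Hence Theorem \ref{unique} contains the vacuum theorem of \cite{LN15}, \cite{B22} for a connected horizon and a smooth compactification.
\end{Remark}

\subsection{Further Directions}

We do not prove uniqueness for positive mass. In particular, for flat infinity we obtain only Theorem \ref{extremal}. By \eqref{twosided}, uniqueness in the remaining cases is equivalent to the identity $v=r_0^3$. Spherical infinity, degenerate horizons, and disconnected horizons are not treated here.

\subsection{Methods and Structure of the Paper}

Section 2 collects the local facts about the horizon and the expansions at infinity.

Section 3 studies the optical geodesics that leave $\Sh$ orthogonally. These are the spatial projections of light rays sent in from infinity. Their focusing is governed by Brendle's formula \cite{B13}, a static form of the Raychaudhuri equation. We use them to control the genus of surfaces around the horizon, by a version of the topological censorship argument of \cite{GSWW99}.

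Section 4 proves the upper bound in \eqref{twosided}. The surface gravity is estimated by applying the Heintze--Karcher inequality of Fogagnolo--Pinamonti \cite{FP22} to large slices and evaluating its constant with the Gauss--Bonnet theorem. This technique is due to Harvie--Wang \cite[Section 8]{HW25}, extending Wang--Wang \cite{WW18}. The new ingredient is the bound on the electric energy. We compare the capacity of the horizon, its area, and $v$ with the first three moments of a single function on the set of rays that reach the horizon. The Cauchy--Schwarz inequality then gives $\mu q\leq q^2v/r_0^4$.

Sections 5 and 6 prove the lower bound. The Penrose inequality of \cite{LN15} needs a pointwise sign for the mass aspect, which is not available to us. Instead we minimize area minus $c$ times volume for each $c\in(0,2)$. The minimizers are $\mu$-bubbles in the sense of Gromov \cite{Gr23}. We show that Jang's charged Hawking mass \cite{J79} increases along them. This adapts Bray's argument for isoperimetric surfaces \cite{Br97}, which uses the stability inequality as in Christodoulou--Yau \cite{CY88}. For spherical infinity, constant mean curvature foliations were used by Ambrozio \cite{A15} to prove the Penrose inequality near AdS--Schwarzschild, and a general proof without charge has been announced in \cite{O26}.

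Section 7 treats the equality case and completes the proof of Theorem \ref{mass}. Section 8 derives the remaining results.

\begin{Notation}
We write $D$ for the connection of $g$, and bars mark quantities of $\bar g$. For a surface, $\nu$, $A$, $H$, $K$, and $d\sigma$ are the unit normal, second fundamental form, mean curvature, Gauss curvature, and area element with respect to $g$. Its intrinsic connection and Laplacian are $\nabla$ and $\Delta_\Sigma$. Unless stated otherwise, $\nu$ points towards infinity. The area element of $\gh$ is $d\omega$.
\end{Notation}

\section{Some Preliminaries on ALH Electrostatic Systems}

Tracing \eqref{static} gives the scalar curvature $R=-6+2|E|^2$. The same equations give
\begin{equation}\label{S}
\mathcal S:=\Ric-\frac{D^2V}{V}+\frac{\Delta V}{V}g=2\left(|E|^2g-E^\flat\otimes E^\flat\right)\geq0,
\end{equation}
so $(M^3,g,V)$ is sub-static. On any surface, the Gauss equation becomes
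\begin{equation}\label{gauss}
-|A|^2-\Ric(\nu,\nu)=K+3-|E|^2-\tfrac34H^2-\tfrac12|\mathring A|^2 .
\end{equation}
Suppose a surface $\Sigma$ is homologous to $\partial M$ and has area $wr^2$. The flux of $E$ through $\Sigma$ is $wq$, and therefore
\begin{equation}\label{flux}
\int_\Sigma|E|^2d\sigma\geq\frac{wq^2}{r^2},
\end{equation}
with equality only if $E=qr^{-2}\nu$ on $\Sigma$.

\subsection{Geometry of the Horizon}

\begin{Proposition}\label{horizon}
The horizon is totally geodesic, $\kappa$ and $\mu$ are constant, and $E$ is normal to $\partial M$. Furthermore,
\begin{equation}\label{energy}
\int_MV|E|^2\dv=w\mu q .
\end{equation}
\end{Proposition}

\begin{proof}
On $\partial M$ we have $D^2V=0$ and $d\psi=-VE^\flat=0$. This proves the first two assertions. The identity $d(VE^\flat)=0$ gives $dV\wedge E^\flat=0$ on $\partial M$, which is the third. For \eqref{energy}, integrate $V|E|^2=-\operatorname{div}(\psi E)$. There is no contribution from infinity, because $\psi=O(b)$, $|E|=O(b^2)$, and the level sets of $b$ have area $O(b^{-2})$.
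\end{proof}

\subsection{Geometry of the Exterior Region}

Near $\Sh$, write $\bar g=db^2+h_b$ with $h_0=\gh$. Let $J\,d\omega$ be the area element of $h_b$, and put
\[
\bar H=\partial_b\log J,\qquad y=V\sqrt J .
\]
On the slice $S_t=\{b=t\}$ we then have $d\sigma=y^2d\omega$. Let $M_t$ be the compact region between $\partial M$ and $S_t$. All error terms below are Taylor remainders of smooth functions, so they may be differentiated.

\begin{Proposition}\label{expansion}
The expansion \eqref{Zexp} holds, and $\bar H=-2kb+6\ma b^2+O(b^3)$. On $S_t$,
\begin{equation}\label{slices}
\begin{aligned}
y&=t^{-1}\left(1+O(t^2)\right),&\qquad H&=2+kt^2-2\ma t^3+O(t^4),\\
\frac{Hy}{2V}&=1+O(t^4),& \frac{\partial V}{\partial\nu}&=y\left(1+\ma t^3+O(t^4)\right).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{smarr}
wv=\lim_{t\to0}\left(\int_{\Sh}y(t,\omega)^3d\omega-3\int_{M_t}V\dv\right).
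\end{equation}
\end{Proposition}

\begin{proof}
In terms of $\bar g$ and $Z$, equation \eqref{S} and the equation for $\Delta V$ read
\begin{equation}\label{conformal}
\overline{\Ric}+\frac{2\bar D^2Z}{Z}=\mathcal S=O(b^2),\qquad Z\bar\Delta Z=3|dZ|^2_{\bar g}-3-|E|^2 .
\end{equation}
Hence $|dZ|_{\bar g}=1$ and $\bar D^2Z=0$ on $\Sh$. It follows that $Z=b+z_3b^3+z_4b^4+O(b^5)$ and that $\bar A=\frac12\partial_bh_b=bA_1+O(b^2)$.

At $b=0$, the tangential part of the first equation in \eqref{conformal} is $(k\gh-A_1)+2A_1=0$. Thus $A_1=-k\gh$. The normal part is
\[
-\partial_b\bar H-|\bar A|^2+\frac{2\partial_b^2Z}{Z}=O(b^2),
\]
that is, $\partial_b\bar H=12z_3+24z_4b+O(b^2)$. Therefore $z_3=-k/6$. Setting $\ma=2z_4$ gives the expansions of $Z$ and $\bar H$, and also
\[
\sqrt J=1-\tfrac k2b^2+\ma b^3+O(b^4).
\]

Suppose a foliation has $\bar g$-unit normal $N$ pointing away from $\Sh$. Then $\nu=-ZN$ and
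\begin{equation}\label{Hconf}
H=2N(Z)-Z\,\overline{\operatorname{div}}\,N .
\end{equation}
For $N=\partial_b$ we get $H=2\partial_bZ-Z\bar H$. We also have $y/V=\sqrt J$ and $\partial_\nu V=y\,\partial_bZ/\sqrt J$. These three formulas give \eqref{slices}.

Finally, the divergence theorem and \eqref{slices} yield
\[
\int_{\Sh}y^3d\omega+wm+O(t)=\int_{S_t}\frac{\partial V}{\partial\nu}d\sigma=\kappa wr_0^2+\int_{M_t}(3+|E|^2)V\dv .
\]
Together with \eqref{energy}, this proves \eqref{smarr}.
\end{proof}

\section{Optical Geodesics and the Topology of $M^3$}

Since $V$ vanishes to first order on $\partial M$, the manifold $(X\setminus\partial M,\bar g)$ is complete with compact boundary $\Sh$, and $b\to\infty$ at $\partial M$. For $\omega\in\Sh$, let $\gamma_\omega$ be the unit speed $\bar g$-geodesic that leaves $\Sh$ orthogonally at $\omega$. Let $\ell(\omega)\in(0,\infty]$ be its cut time. The map $(t,\omega)\mapsto\gamma_\omega(t)$ is a diffeomorphism from $\{t<\ell(\omega)\}$ onto the complement of the cut locus, and the cut locus is closed and has measure zero.

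Up to the first focal point, we extend $J$ as the Jacobian of this map and keep the notation $y=V\sqrt J$. Then
\begin{equation}\label{measure}
\dv=Vy^2\,dt\,d\omega\qquad\text{for } t<\ell(\omega).
\end{equation}

\begin{Lemma}\label{focus}
Along each $\gamma_\omega$, up to the first focal point, the wavefronts $\{t=\mathrm{const}\}$ have $H>0$, and
\begin{equation}\label{ydecay}
-\partial_ty\geq V^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The wavefronts move with velocity $-V\nu$. Thus $\partial_ty=-\frac12VHy$ and $\partial_tV=-V\partial_\nu V$, while $\partial_tH=\Delta_\Sigma V+(|A|^2+\Ric(\nu,\nu))V$. Since $\Delta_\Sigma V+H\partial_\nu V=\Delta V-D^2V(\nu,\nu)$, we obtain, as in \cite{B13},
\[
\partial_t\left(\frac HV\right)=|A|^2+\mathcal S(\nu,\nu).
\]
The function $p=Hy/(2V)=-V^{-2}\partial_ty$ therefore satisfies
\[
\partial_tp=\frac y2\left(|\mathring A|^2+\mathcal S(\nu,\nu)\right)\geq0 .
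\]
By \eqref{slices}, $p\to1$ as $t\to0$. Hence $p\geq1$.
\end{proof}

\begin{Lemma}\label{pocket}
The boundary of a non-empty compact smooth domain $B\subset M\setminus\partial M$ cannot have negative outward mean curvature everywhere.
\end{Lemma}

\begin{proof}
Let $x\in\partial B$ minimize $b$ on $B$, and let $\gamma$ be a shortest segment from $\Sh$ to $x$. For small $s>0$, the outer $\bar g$-parallel surface of $\partial B$ at distance $s$ lies in $\{b\geq b(x)-s\}$. It passes through $\gamma(b(x)-s)$, where $b$ is smooth. Its mean curvature at that point is therefore at least that of the wavefront, which is positive. Letting $s\to0$ shows that $H\geq0$ at $x$.
\end{proof}

\begin{Proposition}\label{topology}
Every closed surface in $M\setminus\partial M$ has even intersection number with every loop. If \eqref{T} holds and $\Sigma$ is a connected closed surface separating $\partial M$ from $\Sh$, then
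\[
2\pi\chi(\Sigma)\leq2\pi\chi(\Sh)=kw .
\]
\end{Proposition}

\begin{proof}
We use $\mathbb Z_2$ coefficients. We first show that $H^1(X)\to H^1(\Sh)$ is injective. Otherwise $X$ has a connected double cover in which $\Sh$ lifts to two copies. Join these copies by a shortest $\bar g$-geodesic $\gamma:[0,l]\to\widetilde X$. It is orthogonal to the first copy and has no focal point in $(0,l)$. By \eqref{ydecay},
\[
\int_{l/2}^{l}V^2dt\leq y(l/2)<\infty .
\]
This is impossible, since $Z(\gamma(t))\leq C(l-t)$.

Dually, every loop in $X$ is homologous to a cycle in $\Sh$. This proves the first assertion.

Let $\mathfrak g$ be the genus of $\Sh$. By Poincar\'e--Lefschetz duality, the image of $H^1(X)$ in $H^1(\partial X)$ has half the dimension of the latter space. By \eqref{T}, this half is at least $2\mathfrak g$. So the injection $H^1(X)\to H^1(\Sh)$ is an isomorphism. Now $\Sigma$ is homologous to $\Sh$, and hence the pairing
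\[
(\alpha,\beta)\mapsto\langle\alpha\cup\beta,[\Sigma]\rangle=\langle\alpha\cup\beta,[\Sh]\rangle
\]
is non-degenerate on $H^1(X)$. It follows that $H^1(X)\to H^1(\Sigma)$ is injective, so $\dim H^1(\Sigma)\geq2\mathfrak g$.
\end{proof}

We assume \eqref{T} for the rest of the paper.

\section{The Heintze--Karcher Inequality and the Capacity of the Horizon}

To bound $m=\kappa r_0^2+\mu q-v$ from above, we estimate each of the first two terms by a multiple of $v$.

\subsection{The Surface Gravity}

We use the following case of the sub-static Heintze--Karcher inequality.

\begin{Theorem}[\cite{FP22}, Theorem 3.5]\label{HK}
Let $(M^3,g,V)$ be sub-static, with compact connected boundary $\partial M=\{V=0\}$ a regular level set of $V$, and suppose that $D^2V/V$ extends smoothly to $\partial M$. Let $\Omega$ be a bounded domain with $\partial\Omega=\partial M\sqcup\Sigma$, where $\Sigma$ is smooth and has $H>0$. Then the number
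\[
\lambda=\left(\int_{\partial M}|DV|\,d\sigma\right)^{-1}\int_{\partial M}|DV|\,\frac{\Delta V-D^2V(\nu,\nu)}{V}\,d\sigma
\]
is positive, and
\[
\int_\Sigma\frac VH\,d\sigma\geq\frac32\int_\Omega V\dv+\frac1\lambda\int_{\partial M}|DV|\,d\sigma .
\]
\end{Theorem}

\begin{Proposition}\label{kappabound}
We have
\begin{equation}\label{subextremal}
3+\frac{k}{r_0^2}-\frac{q^2}{r_0^4}>0
\end{equation}
and
\begin{equation}\label{kappav}
\kappa r_0^2\leq\frac v2\left(3+\frac k{r_0^2}-\frac{q^2}{r_0^4}\right).
\end{equation}
\end{Proposition}

\begin{proof}
Apply Theorem \ref{HK} to $M_t$ for small $t$. By \eqref{slices},
\[
\int_{S_t}\frac VH\,d\sigma=\frac12\int_{\Sh}y^3d\omega+O(t).
\]
Letting $t\to0$ and using \eqref{smarr}, we find $v\geq2\kappa r_0^2/\lambda>0$.

On $\partial M$ the field $E$ is normal, so $\mathcal S(\nu,\nu)=0$. Since $\kappa$ is constant, $\lambda$ is the average of $-\Ric(\nu,\nu)$ over $\partial M$. By \eqref{gauss} this function equals $K+3-|E|^2$. The Gauss--Bonnet theorem, \eqref{T}, and \eqref{flux} now give $0<\lambda\leq3+kr_0^{-2}-q^2r_0^{-4}$.
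\end{proof}

\subsection{The Electric Energy}

Let $\mathcal R=\{\omega\in\Sh:\ell(\omega)=\infty\}$. For $\omega\in\mathcal R$, the ray $\gamma_\omega$ approaches $\partial M$, and $y(t,\omega)$ decreases to a limit $y_\infty(\omega)\geq0$. The function $y_\infty$ is bounded and measurable. Define its moments by
\[
Y_j=\frac1w\int_{\mathcal R}y_\infty^j\,d\omega,\qquad j=1,2,3 .
\]

\begin{Proposition}\label{moments}
We have
\[
\mu q\geq\mu^2Y_1,\qquad Y_2\geq r_0^2,\qquad v\geq Y_3 .
\]
In addition, every smooth closed surface separating $\partial M$ from $\Sh$ has area at least $wr_0^2$.
\end{Proposition}

\begin{proof}
\textit{First moment.} Let $\omega\in\mathcal R$ with $y_\infty(\omega)>0$. Along $\gamma_\omega$, the potential $\psi$ runs from $0$ to $\mu$. By \eqref{ydecay}, $\int_0^\infty V^2y^{-2}dt\leq y_\infty^{-1}$. The Cauchy--Schwarz inequality then gives
\[
\mu^2y_\infty\leq\int_0^\infty(\partial_t\psi)^2\frac{y^2}{V^2}\,dt .
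\]
Since $|E|\geq V^{-2}|\partial_t\psi|$, formula \eqref{measure} shows that the integral of the right-hand side over $\mathcal R$ is at most $\int_MV|E|^2\dv=w\mu q$.

\textit{Second moment.} For large $t$, the set $\{b=t\}$ lies in a thin collar of $\partial M$ and meets every normal segment of a fixed collar. So the nearest point projection maps it onto $\partial M$, with local Lipschitz constant $1+o(1)$. Hence $\mathcal H^2(\{b=t\})\geq(1-o(1))wr_0^2$.

By the coarea formula, for almost every $t$ the cut locus meets $\{b=t\}$ in an $\mathcal H^2$-null set. For such $t$,
\[
\mathcal H^2(\{b=t\})=\int_{\{\ell>t\}}y(t,\omega)^2d\omega .
\]
The right-hand side decreases to $wY_2$ as $t\to\infty$.

\textit{Third moment.} By \eqref{measure} and \eqref{ydecay}, for small $t$,
\[
3\int_{M_t}V\dv=\int_{\Sh}\int_t^{\ell(\omega)}3V^2y^2\,ds\,d\omega\leq\int_{\Sh}y(t,\omega)^3d\omega-wY_3 .
\]
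Now apply \eqref{smarr}.

\textit{Separating surfaces.} Such a surface $\Sigma$ meets each ray $\gamma_\omega$ with $\omega\in\mathcal R$ at a point outside the cut locus. The map $\gamma_\omega(t)\mapsto\omega$ is smooth there, and its restriction to $\Sigma$ has Jacobian at most $y^{-2}$. The area formula gives $|\Sigma|\geq wY_2\geq wr_0^2$.
\end{proof}

\begin{Corollary}\label{upper}
We have $v\geq r_0^3$, $\ \mu q\leq q^2v/r_0^4$, and $\ m\leq vm_0/r_0^3$.
\end{Corollary}

\begin{proof}
The set $\mathcal R$ has measure at most $w$, so H\"older's inequality gives $r_0^3\leq Y_2^{3/2}\leq Y_3\leq v$. Next,
\[
r_0^4\leq Y_2^2\leq Y_1Y_3\leq Y_1v .
\]
From $\mu q\geq\mu^2Y_1\geq0$ we get $(\mu q)^2\leq q^2\mu q/Y_1$. Hence $\mu q\leq q^2/Y_1\leq q^2v/r_0^4$. Combining this with \eqref{kappav},
\[
m=\kappa r_0^2+\mu q-v\leq\frac v2\left(1+\frac k{r_0^2}+\frac{q^2}{r_0^4}\right)=\frac{v}{r_0^3}m_0 .\qedhere
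\]
\end{proof}

\section{Monotonicity along Constant Mean Curvature Surfaces}

\subsection{Construction of the Surfaces}

Attach a collar $\mathcal N=\partial M\times(-1,0]$ to $M$ and extend $g$ smoothly over it. Let $\mathcal C$ be the class of sets $\Omega\supset\mathcal N$ of finite perimeter $P(\Omega)$ for which $\Omega\cap M$ is bounded. We write $|\Omega|$ for the volume of $\Omega\cap M$. For $c\in(0,2)$, consider
\[
F_c(\Omega)=P(\Omega)-c|\Omega|,\qquad\Omega\in\mathcal C .
\]

The slices $S_t$ have $H>c$ for small $t$, and the surfaces parallel to $\partial M$ have $H<c$ in a thin collar. Apply the divergence theorem to the unit normals of these two foliations. It shows that removing the first region from $\Omega$ and adding the second strictly lowers $F_c$, unless $\Omega$ changes only by a null set. So $F_c$ has minimizers, and their boundaries lie in a compact subset of $M\setminus\partial M$, locally uniformly in $c$.

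By the regularity theory for almost minimizing boundaries in dimension three \cite[Part III]{M12}, the boundary of a minimizer is a smooth, closed, embedded surface with $H=c$. It is stable, meaning that
\[
L=-\Delta_\Sigma-|A|^2-\Ric(\nu,\nu)\geq0
\]
on each of its components. For each $c$ we choose an open minimizer $\Omega_c$. Let $D_c$ be its component containing $\mathcal N$, and define
\[
\Sigma_c=\partial D_c,\qquad |\Sigma_c|=w\,r(c)^2 .
\]
The next lemma holds for every such choice.

\begin{Lemma}\label{bubbles}\leavevmode
\begin{enumerate}
\item If $c<c'$, then $\Omega_c\subset\Omega_{c'}$ and $D_c\subset D_{c'}$.
\item $\Sigma_c$ is connected, and $2\pi\chi(\Sigma_c)\leq kw$.
\item If $B\in\mathcal C$ contains $D_c$, then $P(B)\geq|\Sigma_c|+c|B\setminus\Omega_c|$.
\item $r(c)$ is non-decreasing, and $r(c)\to r_0$ as $c\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Submodularity of the perimeter gives
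\[
F_c(\Omega_c\cap\Omega_{c'})+F_{c'}(\Omega_c\cup\Omega_{c'})\leq F_c(\Omega_c)+F_{c'}(\Omega_{c'})-(c'-c)|\Omega_c\setminus\Omega_{c'}| .
\]
By minimality, the last volume vanishes.

(2) A bounded component of $M\setminus\overline{\Omega_c}$ would have outward mean curvature $-c$, contrary to Lemma \ref{pocket}. So $M\setminus\overline{\Omega_c}$ is connected. If $\Sigma_c$ had two components, some loop through $D_c$ and $M\setminus\overline{\Omega_c}$ would cross one of them exactly once. Both claims now follow from Proposition \ref{topology}.

(3) Minimality gives $P(\Omega_c\cup B)\geq P(\Omega_c)+c|B\setminus\Omega_c|$. By submodularity, $P(B)\geq P(\Omega_c\cap B)+c|B\setminus\Omega_c|$. The set $\Omega_c\cap B$ is the union of $D_c$ and a set at positive distance from $D_c$, so its perimeter is at least $|\Sigma_c|$.

(4) Monotonicity follows from (1) and (3). Proposition \ref{moments} gives $r(c)\geq r_0$. For $c<1$, comparison with $\mathcal N$ gives $|\Sigma_c|\leq P(\Omega_c)\leq wr_0^2+c|\Omega_1|$.
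\end{proof}

\subsection{Monotonicity}

The charged Hawking mass of a surface with area $wr^2$ and constant mean curvature $c$ is
\[
\mathcal M(r,c)=\frac r2\left(k+r^2\Big(1-\frac{c^2}4\Big)\right)+\frac{q^2}{2r}.
\]
Set
\[
\Theta(r,c)=2\,\partial_r\mathcal M=k+3r^2\Big(1-\frac{c^2}4\Big)-\frac{q^2}{r^2}.
\]
Stability, \eqref{gauss}, \eqref{flux}, and Lemma \ref{bubbles}(2) give
\begin{equation}\label{stability}
0\leq\int_{\Sigma_c}L1\,d\sigma\leq w\,\Theta(r(c),c).
\end{equation}
Since $\Theta$ is increasing in $r$, it follows that
\begin{equation}\label{increasing}
r\mapsto\mathcal M(r,c)\ \text{ is non-decreasing on }[r(c),\infty).
\end{equation}

\begin{Lemma}[Growth of the Area]\label{growth}
Suppose $r$ is differentiable at $c$. Then $L$ is positive definite on $\Sigma_c$, and the solution $f>0$ of $Lf=1$ satisfies
\begin{equation}\label{chain}
\frac{d}{dc}|\Sigma_c|\geq c\int_{\Sigma_c}f\,d\sigma\geq\frac{c\,|\Sigma_c|^2}{\int_{\Sigma_c}L1\,d\sigma}\geq\frac{c\,|\Sigma_c|^2}{w\,\Theta(r(c),c)} .
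\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi>0$ be a smooth function on $\Sigma_c$ with $L\varphi\leq1$. For small $s\geq0$, the normal graph of $s\varphi$ has mean curvature at most $c+s+Cs^2$. Take $c'>c$ close to $c$, and define $s'>0$ by $s'+Cs'^2=c'-c$.

The graphs with $0\leq s<s'$ have $H<c'$, so none of them can touch $\partial\Omega_{c'}$ from the inside. Since $D_c\subset\Omega_{c'}$, the region they sweep out lies in $D_{c'}$. It is disjoint from $\Omega_c$ when $s'$ is small. By Lemma \ref{bubbles}(3),
\[
|\Sigma_{c'}|-|\Sigma_c|\geq c\,(c'-c)\left(\int_{\Sigma_c}\varphi\,d\sigma+o(1)\right).
\]
Thus $\frac d{dc}|\Sigma_c|\geq c\int\varphi\,d\sigma$.

If the first eigenvalue of $L$ were zero, we could take for $\varphi$ an arbitrarily large multiple of a first eigenfunction, which is absurd. So $L$ is positive definite, and $f>0$ by the maximum principle. The choice $\varphi=f$ gives the first inequality in \eqref{chain}. The second is the Cauchy--Schwarz inequality for the quadratic form of $L$,
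\[
|\Sigma_c|^2=\left(\int 1\cdot Lf\,d\sigma\right)^2\leq\int L1\,d\sigma\int fLf\,d\sigma .
\]
The third is \eqref{stability}.
\end{proof}

\begin{Proposition}\label{monotone}
The function $Q(c)=\mathcal M(r(c),c)$ is non-decreasing on $(0,2)$, and $Q(c)\to m_0$ as $c\to0$.
\end{Proposition}

\begin{proof}
Where $r$ is differentiable, \eqref{chain} says that $\Theta r'\geq\frac12cr^3$. Hence
\[
Q'=\tfrac12\Theta r'-\tfrac14cr^3\geq0
\]
almost everywhere. For $c<c'$ in a compact subinterval, \eqref{increasing} gives
\[
Q(c')-Q(c)\geq\mathcal M(r(c'),c')-\mathcal M(r(c'),c)\geq-C(c'-c).
\]
So $Q(c)+Cc$ is monotone there. The increment of a monotone function is at least the integral of its derivative, and therefore $Q(c')-Q(c)\geq\int_c^{c'}Q'\geq0$. Finally, $Q(c)\to\mathcal M(r_0,0)=m_0$ by Lemma \ref{bubbles}(4).
\end{proof}

\section{The Asymptotic Behavior of $Q(c)$ as $c\to2$}

We do not need to locate the surfaces $\Sigma_c$. By \eqref{increasing}, it suffices to enclose them by a surface of almost constant mean curvature and known area.

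\begin{Proposition}\label{limit}
We have $m_0\leq Q(c)\leq m$ for all $c\in(0,2)$.
\end{Proposition}

\begin{proof}
Since $k\leq0$ and $m-\ma$ has mean zero, there is a function $u$ on $\Sh$ with
\[
\Delta_{\gh}u+2ku=2(m-\ma),\qquad\int_{\Sh}u\,d\omega=0 .
\]
Let $\hat b=b+b^2u$. For small $t$, the level sets $\widehat S_t=\{\hat b=t\}$ foliate a neighborhood of $\Sh$. They are the graphs $b=t-t^2u+O(t^3)$. Their $\bar g$-unit normal is
\[
N=\left(1+O(b^4)\right)\partial_b+b^2\nabla^{\gh}u+O(b^3),
\]
where the last error term is tangent to the slices $S_b$. Hence $N(Z)=\partial_bZ+O(b^4)$ and $\overline{\operatorname{div}}\,N=\bar H+b^2\Delta_{\gh}u+O(b^3)$. By \eqref{Hconf} and \eqref{slices}, on $\widehat S_t$ we have
\[
H=2+kb^2-(2\ma+\Delta_{\gh}u)b^3+O(b^4)=2+kt^2-2mt^3+O(t^4).
\]
The area element of $\widehat S_t$ is $t^{-2}(1+2tu+O(t^2))\,d\omega$. Since $u$ has mean zero,
\[
|\widehat S_t|=w\rho_t^2,\qquad\rho_t=t^{-1}\left(1+O(t^2)\right).
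\]

Fix $m'>m$, and if $k=0$ require also that $m'>0$. Put $c_t=2+kt^2-2m't^3$. For small $t$, this is a decreasing function of $t$ with values in $(0,2)$, and $H>c_t$ on $\widehat S_t$. Consequently, every $\widehat S_s$ with $s\leq t$ has $H>c_t$.

No such leaf can touch $\Omega_{c_t}$ from the outside, so $\widehat S_t$ encloses $\Omega_{c_t}$. Lemma \ref{bubbles}(3) gives $r(c_t)\leq\rho_t$. We have $1-c_t^2/4=-kt^2+2m't^3+O(t^4)$, and so \eqref{increasing} yields
\[
Q(c_t)\leq\mathcal M(\rho_t,c_t)=m'+O(t).
\]
As $t\to0$ we have $c_t\to2$. By Proposition \ref{monotone}, $m_0\leq Q\leq m'$ on $(0,2)$.

If $k=-1$, let $m'\downarrow m$. If $k=0$, we obtain $m_0\leq Q\leq\max\{m,0\}$. In that case $m_0>0$, so the maximum equals $m$.
\end{proof}

\section{Proof of Theorem \ref{mass}}

The inequalities are Corollary \ref{upper} and Proposition \ref{limit}. For the solutions \eqref{RN}, the relation $U(r_0)=0$ says that $m=m_0$. It remains to prove the converse. Assume that $m=m_0$, so that $Q\equiv m$. Let $U$ be the function in \eqref{RN} with parameters $k$, $m$, $q$.

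\medskip
\textit{Step 1: the geometry of each $\Sigma_c$.} The identity $Q(c)=m$ is equivalent to
\begin{equation}\label{cU}
\frac{c^2}{4}=\frac{U(r)}{r^2}\qquad\text{at } r=r(c).
\end{equation}
We compute
\[
r^5\left(\frac U{r^2}\right)'=-2kr^2+6mr-4q^2 .
\]
This polynomial is convex and non-positive at $r=0$. Its value at $r_0$ is $3r_0^4+kr_0^2-q^2$, which is positive by \eqref{subextremal}. So it is positive on $[r_0,\infty)$, and $U/r^2$ increases from $0$ to $1$ on this interval. By \eqref{cU}, the map $c\mapsto r(c)$ is a diffeomorphism from $(0,2)$ onto $(r_0,\infty)$.

Since $Q'\equiv0$, all inequalities in \eqref{chain} are equalities for every $c$. Equality in the second shows that $f$ is constant, and so $L1$ is constant. Equality in the third shows that
\[
\mathring A=0,\qquad E=\frac{q}{r^2}\nu,\qquad 2\pi\chi(\Sigma_c)=kw .
\]
By \eqref{gauss}, $\Sigma_c$ has constant Gauss curvature, which must then be $k/r^2$.

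\medskip
\textit{Step 2: the surfaces form a foliation.} Let $c_j\to c$ monotonically. By compactness and regularity of almost minimizing boundaries \cite[Part III]{M12} and elliptic estimates, a subsequence of the $\Omega_{c_j}$ converges to a minimizer $\widetilde\Omega$ of $F_c$, with smooth convergence of the boundaries. The component $\widetilde D$ of $\widetilde\Omega$ containing $\mathcal N$ has perimeter $\lim|\Sigma_{c_j}|=|\Sigma_c|$.

One of $\Omega_c$ and $\widetilde\Omega$ contains the other. If $\Omega_c\subset\widetilde\Omega$, then Lemma \ref{bubbles}(3) with $B=\widetilde D$ gives $|\widetilde D\setminus\Omega_c|=0$. Hence $\widetilde D=D_c$. In the other case we exchange the roles of the two minimizers. It follows that $\Sigma_{c'}\to\Sigma_c$ smoothly as $c'\to c$.

Because $L$ is invertible, the implicit function theorem shows that $\Sigma_c$ depends smoothly on $c$, with normal speed $f>0$. So the surfaces foliate an open set $W\subset M\setminus\partial M$. The speed is constant on each leaf, and the leaves are umbilic with $H=c$. Therefore $g=ds^2+r^2g'$ on $W$, where $g'$ is a fixed metric of curvature $k$ and area $w$. By \eqref{cU}, $dr/ds=cr/2=\sqrt U$. Thus
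\[
g=\frac{dr^2}{U(r)}+r^2g'\qquad\text{on } W,\quad r\in(r_0,\infty).
\]

\medskip
\textit{Step 3: the potentials.} Restrict the first equation of \eqref{static} to a leaf and take its trace-free part. This shows that $\nabla V$ is a conformal Killing field of the leaf. It vanishes at a maximum point of $V$. A conformal Killing field with a zero on a closed surface of positive genus is trivial, so $V=V(r)$.

Since $E$ is normal to the leaves, $\mathcal S(\nu,\nu)=0$. This reads $H\partial_\nu V+V\Ric(\nu,\nu)=0$. Here $H=2\sqrt U/r$ and $\Ric(\nu,\nu)=-U'/r$, and so $V=C\sqrt U$ for a constant $C>0$.

In particular, $V\to0$ as $r\to r_0$ and $V\to\infty$ as $r\to\infty$. So $W$ is closed in $M\setminus\partial M$, and hence equal to it. The boundary of the completion of $(W,\bar g)$ carries the metric $C^{-2}g'$, and it is $(\Sh,\gh)$. Comparing areas gives $C=1$ and $g'\cong\gh$. Finally, $E=qr^{-2}\nu$ and $\psi|_{\Sh}=0$ give $\psi=q/r$. \qed

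\section{Applications}

\subsection{Proof of Theorem \ref{unique}}

If $m\leq0$, then $m_0\leq0$ by \eqref{twosided}. So $m_0\leq0$ under either hypothesis. Since $v\geq r_0^3$,
\[
m_0\leq m\leq\frac v{r_0^3}\,m_0\leq m_0 .
\]
The equality case of Theorem \ref{mass} now applies. \qed

\subsection{Proof of Theorem \ref{extremal}}

For the solutions \eqref{RN} we have $q=\mu r_0$ and $2\kappa=U'(r_0)=3r_0+(k-\mu^2)/r_0$. Consider the polynomial
\[
\mathcal G(r)=\tfrac12\left(r^3-\kappa r^2+(k-\mu^2)r\right).
\]
Since $k-\mu^2\leq0$, its derivative is negative on $(0,r_*)$ and positive on $(r_*,\infty)$. The model with data $(\kappa,\mu)$ therefore has radius $r_*$, and substitution gives $G_*=\mathcal G(r_*)$.

For a general system, the bounds $m\geq m_0$ and $(q-\mu r_0)^2\geq0$ give
\[
G=m-\tfrac12\kappa r_0^2-\mu q\geq\mathcal G(r_0)\geq\mathcal G(r_*).
\]
On the other hand, $v\geq r_0^3$ gives
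\[
G=\tfrac12\kappa r_0^2-v\leq\tfrac12\kappa r_0^2-r_0^3=\mathcal G(r_0)-r_0\,\mathcal G'(r_0).
\]
Hence $\mathcal G'(r_0)\leq0$, that is, $r_0\leq r_*$. If $r_0=r_*$ or $G=G_*$, then $G=\mathcal G(r_0)$. This forces $m=m_0$, and Theorem \ref{mass} shows that the system is an RN--AdS solution. \qed

\subsection{Proof of Corollary \ref{cold}}

For $k=-1$, the hypothesis $\sqrt2\,\kappa+\mu^2\leq\frac12$ says that $\mathcal G'(1/\sqrt2)\geq0$. Thus $r_0^2\leq r_*^2\leq\frac12$ by Theorem \ref{extremal}. By \eqref{subextremal} we have $q^2<3r_0^4-r_0^2$, and so
\[
2r_0m_0=r_0^4-r_0^2+q^2<2r_0^2(2r_0^2-1)\leq0 .
\]
The conclusion follows from Theorem \ref{unique}. \qed

\end{document}
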